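\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A two-point estimate and quasiconformal mappings]
{A two-point estimate for the Poisson differential inequality and
Lipschitz continuity of quasiconformal mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Kalaj's theorem: if a quasiconformal
mapping $u$ of the unit ball onto a bounded $C^2$ domain satisfies
$|\Delta u|\le a|\nabla u|^2+b$, then it is Lipschitz continuous. The
analytic part of the proof is the second derivative test at one maximum
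point of $v(x)-v(y)-\omega(|x-y|)$, where $v$ is a real function of $u$
and $\omega$ is an explicit logarithm. No integral estimate, iteration,
or regularity theorem for quasiconformal mappings is used. The proof
applies equally to proper mappings of bounded distortion defined on any
bounded convex domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

Throughout, $n\ge2$, $B^n$ is the open unit ball of $\mathbb R^n$, and
$e_1,\dots,e_n$ is the standard basis. For an $n\times n$ matrix $A$ put
\[
|A|=\max_{|\xi|=1}|A\xi|,\qquad l(A)=\min_{|\xi|=1}|A\xi|.
\]
These are the largest and the smallest singular value of $A$, so
$l(A^t)=l(A)$. We write $\nabla u$ for the derivative of $u$ and
$\Delta u=\sum_iD_{ii}u$. A mapping $u$ is \emph{twice differentiable}
if $u$ and $\nabla u$ are differentiable. Its second derivatives need
not be continuous. A continuous mapping $u:D\to\Omega$ is \emph{proper}
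if the preimage of every compact subset of $\Omega$ is compact.

\begin{definition}
A homeomorphism $u:D\to\Omega$ between domains of $\mathbb R^n$ is
\emph{quasiconformal} if $u\in W^{1,n}_{\mathrm{loc}}$ and, for some
$K\ge1$,
\begin{equation}\label{qc}
K^{-1}|\nabla u|^n\le|\det\nabla u|\le K\,l(\nabla u)^n
\quad\text{almost everywhere.}
\end{equation}
\end{definition}

We study functions and mappings that satisfy the \emph{Poisson
differential inequality}
\begin{equation}\label{pdi}
|\Delta u|\le a|\nabla u|^2+b,
\end{equation}
where $a$ and $b$ are arbitrary positive constants. In the plane,
gradient bounds for \eqref{pdi} go back to Bernstein \cite{Be} and Heinz
\cite{He}. Kalaj \cite{Ka} carried Heinz's method over to space and
deduced Theorem~C below. He composes the mapping with the distance to
the boundary of the target, which gives a real solution of an inequality
of the form \eqref{pdi} with zero boundary values. Most of the work lies
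in bounding the gradient of this function. For that he uses Green's
representation, a local energy estimate, a continuity argument for a
quadratic inequality, harmonic majorants, and Schauder estimates.

The shortest earlier route known to us is that of Astala and
Manojlovi\'c \cite{AM}, written for harmonic mappings and found
independently in the plane by Kalaj and Saksman \cite{KS}. It bounds the
gradient of the real function by iterating the $L^p$--$L^q$ estimates
for Riesz potentials. To start the iteration, the gradient must lie in
$L^p$ up to the boundary for some $p>n$, and this rests on Gehring's
higher integrability theorem \cite{Ge}. For further developments see
\cite{KZ,Ma,Ka2}. More recently Gjokaj and Kalaj \cite{GK} treated
harmonic mappings between $C^{1,\alpha}$ domains by another iteration,
which starts from the global H\"older continuity of quasiconformal
mappings.

We replace these arguments by the following estimate, whose proof uses
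only differential calculus.

\begin{thmA}
Let $D\subset\mathbb R^n$ be a bounded convex domain. Let
$v:\overline D\to\mathbb R$ be continuous, twice differentiable in $D$
and zero on $\partial D$. If $|\Delta v|\le a|\nabla v|^2+b$ in $D$,
with $a,b>0$, then
\[
|\nabla v|\le\sqrt{b/a}\;e^{2aM}\quad\text{in }D,
\qquad\text{where }M=\max v-\min v.
\]
\end{thmA}

Kalaj's reduction then gives a result for mappings.

\begin{thmB}
Let $D\subset\mathbb R^n$ be a bounded convex domain and let
$\Omega\subset\mathbb R^n$ be a bounded domain with $C^2$ boundary. Let
$u:D\to\Omega$ be proper and twice differentiable. Suppose that $u$
satisfies \eqref{pdi} and that $|\nabla u|\le H\,l(\nabla u)$ in $D$
for a constant $H\ge1$. Then $\sup_D|\nabla u|<\infty$, and $u$ is
Lipschitz continuous.
\end{thmB}

A special case is the main theorem of \cite{Ka}, in its full generality.

\begin{thmC}[{Kalaj \cite[Theorem C]{Ka}}]
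Let $\Omega\subset\mathbb R^n$ be a bounded domain with $C^2$ boundary.
Every twice differentiable quasiconformal mapping of $B^n$ onto $\Omega$
that satisfies \eqref{pdi} has bounded derivative and is Lipschitz
continuous.
\end{thmC}

\begin{remark}[Sources of the ideas]
The reduction to a real function is due to Kalaj \cite{Ka}. A defining
function is used in place of the distance in \cite{KS} and, for the
ball, in \cite{AM}. Bounding a gradient by maximizing a function of two
points is the method of Kruzhkov \cite{Kr} and of Ishii and Lions
\cite{IL}. The arguments closest to our proof of Theorem~A are those of
Andrews and Clutterbuck \cite[Section~4]{AC}, for parabolic Dirichlet
problems on convex domains, and of Le Balc'h \cite{LB}, for linear
equations. Both begin with a separate barrier estimate at the boundary,
which we avoid by extending $v$ by zero. Our $\omega$ is the usual
logarithmic barrier \cite[Section~14.1]{GT}, and gradient bounds for
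scalar equations with quadratic growth are classical \cite{LU}. The
contribution of this paper is the resulting short proof of Theorem~C.
\end{remark}

Section~2 recalls the construction of a defining function. Theorem~A is
proved in Section~3, and Theorems~B and~C in Section~4. These proofs
rely on none of the works cited above.

\section{A lemma}

The following fact is standard.

\begin{lemma}\label{def}
If $\Omega$ is a bounded domain with $C^2$ boundary, then there is a
compactly supported $\rho\in C^2(\mathbb R^n)$ with $\rho=0$ and
$|\nabla\rho|\ge1$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
Cover $\partial\Omega$ by finitely many open sets $U_j$ in each of
which, in suitable Cartesian coordinates, $\Omega$ is given by
$\rho_j(z):=z_n-\varphi_j(z_1,\dots,z_{n-1})>0$ with $\varphi_j\in C^2$.
On $\partial\Omega\cap U_j$ we have $\rho_j=0$ and
$\nabla\rho_j=\lambda_j\nu$, where $\lambda_j\ge1$ and $\nu$ is the
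inner unit normal. Take nonnegative $\eta_j\in C_c^\infty(U_j)$ with
$\sum\eta_j=1$ on $\partial\Omega$, and put $\rho=\sum\eta_j\rho_j$.
Then $\rho=0$ and $\nabla\rho=(\sum\eta_j\lambda_j)\nu$ on
$\partial\Omega$.
\end{proof}

\section{A priori estimate for real solutions}

\begin{proof}[Proof of Theorem A]
Extend $v$ by zero to a continuous function on $\mathbb R^n$. Put
\[
L=\sqrt{b/a}\;e^{2aM},\qquad
\omega(t)=\frac1{2a}\log(1+2aLt)\quad(t\ge0).
\]
Then $\omega'=Le^{-2a\omega}$ and $\omega''=-2a(\omega')^2$. If
$\omega(t)<M$, then $a\omega'(t)^2>b$, and therefore
\begin{equation}\label{omega}
\omega''(t)<-\bigl(a\omega'(t)^2+b\bigr).
\end{equation}
Since $\omega(t)\le Lt$, it suffices to show that
\[
\Phi(x,y):=v(x)-v(y)-\omega(|x-y|)\le0
\qquad\text{for all }x,y\in\mathbb R^n.
\]

Suppose not. Wherever $\Phi(x,y)>0$, the points $x,y$ are distinct, at
least one of them lies in $D$, and $\omega(|x-y|)<M$. So the set
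$\{\Phi>0\}$ is bounded, and $\Phi$ attains a positive maximum at some
pair $(x,y)$. Replacing $(v,x,y)$ by $(-v,y,x)$ if necessary, we may
assume that $x\in D$. Rotate the coordinates so that $x-y=te_n$ with
$t>0$, and write
\[
q=a\omega'(t)^2+b,\qquad \Delta'=\sum_{i=1}^{n-1}D_{ii}.
\]
By \eqref{omega}, $\omega''(t)<-q$. We shall reach the contradiction
\begin{equation}\label{chain}
0<\Delta'v(x)\le\Delta'v(y)\le0.
\end{equation}

\emph{Moving $x$.} The first and second derivative tests for
$\Phi(\cdot,y)$ at $x$ give
\[
\nabla v(x)=\omega'(t)e_n,\qquad D_{nn}v(x)\le\omega''(t)<-q.
\]
The differential inequality now gives $\Delta v(x)\ge-q$. Hence
$\Delta'v(x)>0$.

\emph{Moving $y$.} If $y\in D$, the same tests for $\Phi(x,\cdot)$ give
\[
\nabla v(y)=\omega'(t)e_n,\qquad D_{nn}v(y)\ge-\omega''(t)>q.
\]
Then $\Delta v(y)\le q$, and hence $\Delta'v(y)<0$.

If $y\notin D$, then $\Phi(x,z)\le\Phi(x,y)$ shows that $|x-z|\ge t$ for
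all $z\notin D$. Thus $D$ contains the open ball with center $x$ and
radius $t$. By convexity some hyperplane through $y$ misses $D$. It
misses this ball too, so it is the tangent hyperplane $y+e_n^\perp$.
Since $v$ vanishes on it, the derivatives $D_{ii}v(y)$ with $i<n$ exist
and are zero. Hence $\Delta'v(y)=0$.

\emph{Moving both points.} A common translation does not change $|x-y|$,
so $s\mapsto v(x+se_i)-v(y+se_i)$ has a maximum at $s=0$. Therefore
$D_{ii}v(x)\le D_{ii}v(y)$ for $i<n$. Summing gives the middle
inequality in \eqref{chain} and completes the proof.
\end{proof}

\section{Applications: the proofs of Theorems B and C}

\begin{proof}[Proof of Theorem B]
Take $\rho$ from Lemma~\ref{def} and put $v=\rho\circ u$. Because $u$ is
proper, $\operatorname{dist}(u(x),\partial\Omega)\to0$ as
$\operatorname{dist}(x,\partial D)\to0$. Hence $v$ extends continuously
by zero to $\partial D$, and $|\nabla\rho(u(x))|\ge1/2$ outside some
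nonempty compact set $E\subset D$. In $D\setminus E$ we have
\[
|\nabla v|=|(\nabla u)^t\,\nabla\rho(u)|
\ge\frac12\,l(\nabla u)\ge\frac{|\nabla u|}{2H}.
\]
As $\nabla u$ is continuous, $m=\max_E|\nabla u|$ is finite, and
\begin{equation}\label{compare}
|\nabla u|\le2H|\nabla v|+m\quad\text{in all of }D.
\end{equation}

Let $C>0$ be a bound for $|\nabla\rho|$ and $|D^2\rho|$. By the chain
rule,
\[
\Delta v=\sum_{i=1}^nD^2\rho(u)(D_iu,D_iu)
+\langle\nabla\rho(u),\Delta u\rangle.
\]
So \eqref{pdi} and \eqref{compare} give
\[
|\Delta v|\le C(n+a)|\nabla u|^2+Cb\le a_1|\nabla v|^2+b_1,
\]
with $a_1=8C(n+a)H^2$ and $b_1=2C(n+a)m^2+Cb$. By Theorem~A, $\nabla v$
is bounded, and by \eqref{compare} so is $\nabla u$. Since $D$ is
convex, $u$ is Lipschitz continuous.
\end{proof}

\begin{proof}[Proof of Theorem C]
A homeomorphism $u$ of $B^n$ onto $\Omega$ is proper. By \eqref{qc},
$|\nabla u|\le K^{2/n}l(\nabla u)$ almost everywhere, and hence
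everywhere, since both sides are continuous. Apply Theorem~B with
$D=B^n$ and $H=K^{2/n}$.
\end{proof}

\subsection{Concluding remarks}
Neither remark is needed for the proofs above.

\begin{remark}
Theorem~A also yields the scalar theorem with nonzero boundary values
\cite[Theorem~B]{Ka}. Let $s\in C(\overline{B^n})\cap C^2(B^n)$ be a
real solution of \eqref{pdi} whose boundary function $f$ is of class
$C^{1,\alpha}$, $0<\alpha<1$. The harmonic extension $h$ of $f$
satisfies $|\nabla h|\le N:=C(n,\alpha)\|f\|_{C^{1,\alpha}}$; see
\cite[Theorem~6.1]{GH}. The function $v=s-h$ vanishes on the sphere, has
oscillation at most $4\max|s|$, and satisfies
\[
|\Delta v|\le2a|\nabla v|^2+2aN^2+b.
\]
Thus $|\nabla s|$ is bounded in terms of $a$, $b$, $N$ and $\max|s|$
alone. In \cite{Ka} the bound is a priori only when $a\max|s|$ is small.
\end{remark}

\begin{remark}
As in \cite{Ka}, the Lipschitz constant in Theorem~C is allowed to
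depend on the mapping. Apart from $n,a,b,K$ and $\Omega$, our constant
involves only the interior quantity $m$ in \eqref{compare}, because
$|v|\le\max|\rho|$. Our argument is pointwise. We do not claim the later
extensions in which $b$ is replaced by an $L^p$ function
\cite{KS,KZ,Ka2}, or those for harmonic mappings between $C^{1,\alpha}$
domains \cite{GK}.
\end{remark}

\end{document}
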